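\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sss}{\mathsf{start}}
\newcommand{\ttt}{\mathsf{goal}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Soundness for Boolean Reconfiguration Proofs\\ and the Square-Root Threshold for Clique Reconfiguration}
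\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The PCRP theorem of Hirahara and Ohsaka (STOC 2024) characterizes $\PSPACE$ by sequences of proofs that change one bit at a time and are checked with constantly many queries. We study how much soundness each queried \emph{bit} can buy. We construct a verifier with perfect completeness and logarithmic randomness that reads a constant-size header, makes $q$ nonadaptive bit queries, and has soundness error $5(3/4)^q$. No such verifier has error below $(3/4)^q$ unless $\NP=\PSPACE$. With the header counted among the queries, the error is $(3/4+o(1))^q$, and the amortized free-bit complexity is $1+o(1)$, which is optimal among all adaptive verifiers. For fully nonadaptive verifiers we obtain error $0.945^q$. The proofs do not use the PCP theorem.

As an application, approximating \textsc{Maxmin Clique Reconfiguration} on $N$ vertices within $N^{1/2-\varepsilon}$ is $\PSPACE$-hard under randomized reductions, whereas approximating it within $\sqrt{2N}$ is in $\NP$.
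\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem}, one solution must be turned into another by small changes, with every intermediate solution feasible. Many such problems, including \textsc{3-SAT Reconfiguration} \cite{GKMP}, are $\PSPACE$-complete. Their approximate versions are governed by the following proof systems. A \emph{reconfiguration sequence} is a sequence of bit strings in which consecutive strings differ in at most one bit.

\begin{definition}[Probabilistically checkable reconfiguration proofs \cite{HO24}]
A \emph{PCRP system} for a language $L$ with \emph{soundness error} $s$ consists of a polynomial-time verifier, which uses $O(\log|x|)$ random bits and reads $O(1)$ bits of a proof, and two polynomial-time computable proofs $\pi^\sss(x),\pi^\ttt(x)$ with the following properties.
\begin{itemize}
\item (Completeness) If $x\in L$, some reconfiguration sequence from $\pi^\sss(x)$ to $\pi^\ttt(x)$ consists of proofs accepted with probability $1$.
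\item (Soundness) If $x\notin L$, every such sequence contains a proof accepted with probability less than $s$.
\end{itemize}
\end{definition}

\begin{example}
Let $a$ and $b$ be independent random strings, and move from $a$ to $b$ by flipping the differing bits in random order. Halfway, each bit agrees with $a$ with probability $3/4$. A verifier reading $q$ fixed bits then sees its view of $a$ with probability about $(3/4)^q$.
\end{example}

We show that this example identifies the true limit, up to a constant factor, for verifiers that may first consult a constant-size header.

\subsection{Background}

Ito et al.\ \cite{Ito} asked whether reconfiguration problems are $\PSPACE$-hard to approximate, and Ohsaka \cite{Ohs23} reduced many cases to a single hypothesis. Hirahara and Ohsaka \cite{HO24} confirmed it by proving the \emph{PCRP theorem}: $\PSPACE$ is the class of languages having a nonadaptive PCRP system with soundness error $1/2$. An independent proof appears in \cite{GKMRW}. Repeating the verifier gives error $2^{-cq}$ with $q$ bit queries, for a small unspecified $c>0$.

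Later work \cite{GRW,GMWZ} improved the trade-off when a query returns a symbol of a large alphabet. It culminated in \cite{HO26}, which shows that the optimal error for $q$ symbols is $2^{-(q-1)}\pm\varepsilon$. There the alphabet grows with $q$ and $1/\varepsilon$, and a single query reads many bits. To our knowledge, no explicit exponent $c$ had been established for Boolean proofs, the setting of the original theorem.

For \textsc{Maxmin Clique Reconfiguration} on $N$ vertices, a factor $N^{1-\varepsilon}$ is $\NP$-hard \cite{Ito,Zuc07}. The best known $\PSPACE$-hardness is $N^{\varepsilon_0}$ for an unspecified $\varepsilon_0>0$ \cite{HO24}; see the recent account in \cite{HOST}.

\subsection{Our Results}

A \emph{header verifier with $q$ queries} first reads the initial $O(1)$ bits of the proof, called the header. From the input, the header and its random string, it then selects $q$ further positions, reads them, and decides. Every nonadaptive verifier is a header verifier with an empty header.

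\begin{theorem}[Main theorem]\label{thm:main}
For every sufficiently large $q$, every $L\in\PSPACE$ has a PCRP system whose verifier is a header verifier with $q$ queries and soundness error $5(3/4)^q$. For each header and random string, at most $4q^5(4/3)^q$ of the possible answers are accepted.
\end{theorem}

The length of the header depends on $q$ and $L$, but not on the input. Its cost disappears under repetition. We say that a verifier has \emph{at most $a$ accepting transcripts} if, for each input and random string, at most $a$ sequences of answers lead to acceptance. Thus $\log a$ is its free-bit complexity \cite{BGS}.

\begin{corollary}\label{cor:amortized}
For every $L\in\PSPACE$, every $\varepsilon>0$ and all sufficiently large $q$, there is a header verifier for $L$ that reads at most $q$ bits \emph{in total}, has soundness error $(3/4+\varepsilon)^q$, and has at most $(4/3+\varepsilon)^q$ accepting transcripts.
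\end{corollary}

Both bases are optimal unless $\NP=\PSPACE$.

\begin{theorem}[Optimality]\label{thm:lower}
Suppose $L$ has a PCRP system with constant soundness error $s$. Then $L\in\NP$ in each of the following cases.
\begin{enumerate}
\item[(a)] The verifier is a header verifier with $q$ queries, and $s<(3/4)^q$.
\item[(b)] The verifier, which may be fully adaptive, has at most $a=O(1)$ accepting transcripts, and $s<1/a$.
\end{enumerate}
\end{theorem}

So header verifiers for $\PSPACE$ need $1/\log(4/3)\approx2.41$ queries to halve the error, and any verifier needs one free bit to do so. For ordinary PCPs with almost perfect completeness, the corresponding numbers are $1$ \cite{ST} and $0$ \cite{Has}.

The verifier of Theorem~\ref{thm:main} is adaptive through its header. In the nonadaptive model of \cite{HO24}, we come within a factor of $5$ of the limit in the exponent. We do not determine the optimal exponent in that model.

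\begin{theorem}[Nonadaptive verifiers]\label{thm:nonadaptive}
For every $L\in\PSPACE$, every $\varepsilon>0$ and all sufficiently large $q$, there is a nonadaptive verifier for $L$ that reads at most $q$ bits and has soundness error $((3/4)^{1/5}+\varepsilon)^q$. In particular, error $0.945^q$ is achievable.
\end{theorem}

Finally, the free-bit bound locates the threshold for cliques.

\begin{theorem}\label{thm:clique}
For every $\varepsilon>0$, \textsc{Maxmin Clique Reconfiguration} on $N$ vertices is $\PSPACE$-hard to approximate within $N^{1/2-\varepsilon}$ under randomized reductions, and within $N^{1/3-\varepsilon}$ under deterministic reductions. Approximating it within $\sqrt{2N}$ is in $\NP$.
\end{theorem}

Hence the exponent $1/2$ cannot be raised, even with randomized reductions, unless $\PSPACE\subseteq\NP/\mathrm{poly}$.

\section{Proof Overview}

\subsection{A Barrier Around Each Codeword}

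An honest proof holds a function $g$ that is affine on the cosets of an expanding family of subspaces. The verifier picks a random $k$-dimensional piece of a coset, reads $q$ random points in it, and checks that the answers fit an affine function.

We never prove that this is a sound test for arbitrary proofs. A reconfiguration sequence starts at a known codeword, and to get away from $g$ it must pass through a table that agrees with $g$ on about $3/4$ of the points. By expansion, the agreement is about $3/4$ on all but roughly a $2^{-k}$ fraction of the pieces. On such a piece no other affine function has noticeably larger agreement. The acceptance probability is therefore about $(3/4)^q$ when $2^k$ is slightly larger than $(4/3)^q$.

\subsection{Computing Behind the Barrier}

The honest prover must still be able to change $g$. The proof contains many copies of $g$, and the header announces an update $g\mapsto g\circ\pi+\Delta$ from a fixed finite list. The copies are rewritten one at a time. Since the verifier can undo the update on each query, old and new copies together look like a single codeword, and the barrier keeps its full strength. The verifier can also check, with no extra queries, that $g$ is invariant under translation by a subspace.

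It remains to compute with these few operations on a code of polynomial length. Our codewords are sums of translates of a determinant. A symmetry group with $O(1)$ generators lets us add any of $n$ independent codewords to a register. Individual message bits cannot be read. To learn one, the prover moves all the other bits to a second register, and the verifier checks what is left.

\section{Related Work}

The proofs of the PCRP theorem in \cite{HO24,GKMRW} rest on PCPs of proximity, and \cite{HO26} amplifies the gap with direct product tests. We borrow three ideas from this line of work: leaving one part of the proof unchecked while it is rewritten \cite{HO24,GKMRW}, using a distinguished symbol to select the check \cite{GKMRW,GRW}, and obtaining membership in $\NP$ from a short approximate sequence \cite{HO26}.

The use of algebraic curves and minors to produce many functions that are affine along an expanding set of directions is due to Mao \cite{Mao}, who applied it to Cayley high-dimensional expanders. We need a version with a boundedly generated symmetry group, and we prove it from scratch. Symmetric codes from Galois towers appear in \cite{Sti06}, and from class field towers in \cite{CPT}. Our starting curve is a cubic analogue of the one in the appendix of \cite{Elk}.

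Deriving a barrier from expansion is in the spirit of expander codes \cite{SS}, and reusing free bits for many linearity checks follows \cite{ST}. Our finite control uses the technique of symmetric computation \cite{LP}. The clique reduction adapts \cite{FGLSS}, amplified as in \cite{Zuc96,AFWZ}.

\section{Preliminaries}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and random choices are uniform. The \emph{correlation} of a real function $\Psi$ with an $\F_2$-valued function $g$ is $\Ex[\Psi\cdot(-1)^g]$. The correlation of two $\F_2$-valued functions $f,g$ is $\Ex(-1)^{f+g}$.

\subsection{Locally Affine Functions}

\begin{definition}
A \emph{$\lambda$-space} is a finite $\F_2$-vector space $E$ with a multiset $\cU$ of subspaces, such that each nonzero linear functional vanishes identically on at most a $\lambda$ fraction of the members of $\cU$. A function $g\colon E\to\F_2$ is \emph{locally affine} if it is affine on every coset of every $U\in\cU$. A \emph{random chart} is the map $\ell(w)=z+\Lambda w$ given by random $U\in\cU$, $z\in E$ and linear $\Lambda\colon\F_2^k\to U$.
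\end{definition}

A product of $\lambda$-spaces, equipped with all products of their subspaces, is a $\lambda$-space. A tuple of independent random charts is a random chart of the product.

\begin{lemma}\label{lem:sample}
Let $(E,\cU)$ be a $\lambda$-space.
\begin{enumerate}
\item[(i)] For $h\colon E\to[-1,1]$ and $\delta>0$, we have
$\Pr_\ell\bigl[\,|\Ex_w h(\ell(w))-\Ex h|>\delta\,\bigr]\le(2^{-k}+\lambda)/\delta^2$.
\item[(ii)] Every nonconstant locally affine $g$ satisfies $|\Ex(-1)^g|\le2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\mu=\Ex h$, Fourier expansion gives
\begin{equation}\label{eq:mix}
\Ex_{U,\,z,\,u\in U}h(z)h(z+u)=\sum_\xi\widehat h(\xi)^2\Pr_U[\xi|_U=0]\le\mu^2+\lambda(1-\mu^2).
\end{equation}
For $w\ne w'$, the pair $(\ell(w),\ell(w'))$ is distributed as $(z,z+u)$. Hence $\Ex_wh(\ell(w))$ has mean $\mu$ and variance at most $2^{-k}+\lambda$, and (i) is Chebyshev's inequality.

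For (ii), take $h=(-1)^g$. On each coset, $g$ is constant or balanced. The left side of \eqref{eq:mix} is the probability that it is constant, which is at least $|\mu|$. Dividing $|\mu|-\mu^2\le\lambda(1-\mu^2)$ by $1-|\mu|>0$ proves (ii).
\end{proof}

\subsection{Symmetric Codes with Good Squares}

For a linear code $\cA$, let $\cA^2$ be the span of the coordinatewise products of two codewords. We use standard facts on function fields \cite{Sti09} and the Golod--Shafarevich criterion in the following form.

\begin{theorem}[\cite{Sch}; see also {\cite[Proposition~2.1]{LM}}]\label{thm:GS}
Let $\cK$ be a function field over a finite field, of genus greater than $1$, and let $S$ be a nonempty set of rational places. Let $\Gamma$ be the Galois group of the maximal unramified pro-$3$ extension of $\cK$ in which $S$ splits completely. The minimal number $d$ of topological generators of $\Gamma$ is the $3$-rank of the finite $S$-class group. If $d\ge2+2\sqrt{|S|+1}$, then $\Gamma$ is infinite.
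\end{theorem}

\begin{lemma}\label{lem:code}
For every $\lambda\in(0,1)$ there are a finite field $\F$ of characteristic $2$ and integers $d,\sigma$ with the following property. Given $a$, one can find in time $2^{O(3^a)}$ a group $G$ of order $3^a$ with $d$ generators, and a linear code $\cA\subseteq\F^D$ with $D=G\times[\sigma]$, such that:
\begin{enumerate}
\item $\cA$ is invariant under left multiplication of the coordinates by $G$, and $\dim\cA\ge|G|$;
\item every nonzero word of $\cA^2$ has at most $\lambda|D|$ zero coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Existence.} Let $b$ be a large multiple of $3$, let $b'=\lfloor b^2/16\rfloor$, and let $Q\ge b+b'$ be a power of $4$. Put $\F=\F_{Q^3}$. Since $3$ divides $Q^2+Q+1$, every element of $\F_Q$ is a cube in $\F$. Choose distinct $\alpha_1,\dots,\alpha_b,\beta_1,\dots,\beta_{b'}\in\F_Q$, and define
\[
\cK=\F(x)\Bigl(\sqrt[3]{\textstyle\prod_i(x-\alpha_i)}\Bigr),\qquad
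\cK'=\F(x)\Bigl(\sqrt[3]{\tfrac{x-\alpha_i}{x-\alpha_1}}:2\le i\le b\Bigr).
\]
Then $\cK'/\F(x)$ has group $(\mathbb Z/3)^{b-1}$, and $\cK\subseteq\cK'$ because $3\mid b$. Both extensions of $\F(x)$ ramify exactly at the places $\alpha_i$. The index there is $3$ in both, as tame inertia groups are cyclic. Thus $\cK'/\cK$ is unramified, and $\cK$ has genus $\gamma=b-2$.

Each place $\beta_j$ splits completely in $\cK'$. Let $S$ consist of the $\sigma=3b'$ places of $\cK$ above them. The extension $\cK'/\cK$ shows that $d\ge b-2$ in Theorem~\ref{thm:GS}. For large $b$ we have $b-2\ge2+2\sqrt{\sigma+1}$ and $2\gamma\le\lambda\sigma$. So $\Gamma$ is infinite, and it has a quotient $G$ of each order $3^a$, generated by $d$ elements.

Let $\cK_a/\cK$ be the corresponding extension. It has constant field $\F$ and genus $1+|G|(\gamma-1)$. The group $G$ acts freely on the rational places above $S$, which we identify with $D$. Let $P$ be the place of $\cK$ above $\alpha_1$, and let $R$ be the pullback of the divisor $\gamma P$ to $\cK_a$. It is $G$-invariant of degree $\gamma|G|$, so Riemann's inequality gives $\dim\mathcal L(R)\ge|G|$. A nonzero function in $\mathcal L(2R)$ has at most $2\gamma|G|\le\lambda|D|$ zeros in $D$. Hence we can take $\cA$ to be the evaluation of $\mathcal L(R)$ on $D$.

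\emph{Construction.} A group of order $3^a$ has a normal subgroup of index $3$. Its multiplication table is determined by the table of that subgroup, the cube of one outside element, and the conjugates by this element of at most $a$ generators. By induction, all such groups can be listed in time $2^{O(a^3)}$. By Maschke's theorem, $\cA$ is a direct summand of $\F[G]^\sigma$, so it is generated as a module by $\sigma$ vectors. Try all groups, generators and vectors, and check the two properties by enumeration. This takes time $2^{O(|G|)}$.
\end{proof}

\section{Boolean Probabilistically Checkable Reconfiguration Proofs}

\subsection{$\PSPACE$-hardness of Reachability in Affine Machines}

We begin with the problem for which the verifier is designed.

\begin{definition}\label{def:machine}
An \emph{affine machine} over a $\lambda$-space $(E,\cU)$ consists of a set $\cG$ of locally affine functions and a directed \emph{control graph}, whose vertices are called \emph{states}. Each edge $e$ carries a permutation $\pi_e$ of $E$, a function $\Delta_e\colon E\to\F_2$, and a subspace $K_e\subseteq E$. We require:
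\begin{enumerate}
\item[(M1)] The map $g\mapsto g\circ\pi_e+\Delta_e$ is a bijection of $\cG$.
\item[(M2)] Every $g\in\cG$ either is invariant under translation by $K_e$, or satisfies $|\Ex_{\kappa\in K_e}(-1)^{g(z+\kappa)}|\le2\lambda$ for all $z$.
\end{enumerate}
A \emph{configuration} is a pair $(c,g)$ of a state and a function $g\in\cG$. For an edge $e$ from $c$ to $c'$, the configurations $(c,g)$ and $(c',g\circ\pi_e+\Delta_e)$ are \emph{adjacent} whenever $g$ is $K_e$-invariant. Adjacency is undirected.
\end{definition}

\begin{proposition}\label{prp:machine}
For every $L\in\PSPACE$ and $\lambda\in(0,1)$, there is a fixed control graph with states $c^\sss,c^\ttt$ for which the following holds. From $x$ one can compute in polynomial time a $\lambda$-space $(E,\cU)$ with $|\cU|$ a power of two, the tables of all $\pi_e,\Delta_e,K_e$ of an affine machine, and $g^\sss,g^\ttt\in\cG$, such that:
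\begin{itemize}
\item if $x\in L$, then $(c^\ttt,g^\ttt)$ is reachable from $(c^\sss,g^\sss)$;
\item if $x\notin L$, then no configuration with state $c^\ttt$ is reachable from $(c^\sss,g^\sss)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be a deterministic Turing machine deciding $L$ on $n=\poly(|x|)$ binary cells, starting on cell $1$ from a polynomial-time computable tape. We may assume that $M$ accepts by halting in state $p_{\rm acc}$ on cell $1$ with an all-zero tape.

\paragraph{Step 1: memory.}
Apply Lemma~\ref{lem:code} with $\lambda/2$ and the least $a$ such that $3^a>\log n$. Put $r=\dim\cA$, so that $n<2^r$ and $|D|=O(\log n)$. For $t\in D$, let $b_t$ be the bilinear form $b_t(u,v)=u_tv_t$ on $\cA$. Define
\[
H=\operatorname{span}_\F\{b_t:t\in D\},\qquad U_t=\F\, b_t .
\]
Then $|H|\le|\F|^{|D|}=\poly(n)$.

Every $\F_2$-linear functional on $H$ has the form $z\mapsto\Tr\sum_jz(u_j,v_j)$ with $u_j,v_j\in\cA$, where $\Tr\colon\F\to\F_2$ is the trace. It vanishes on $U_t$ exactly when the word $\sum_ju_jv_j\in\cA^2$ vanishes at $t$. So $H$ is a $(\lambda/2)$-space. Listing some $U_t$ twice gives a $\lambda$-space in which the number of subspaces is a power of two.

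The group $G$ acts linearly on $H$ and sends $b_t$ to $b_{\eta t}$ for $\eta\in G$. Call the following permutations of $H$ \emph{elementary}: the identity, the $d$ generators and their inverses, and the translations by $b_{(1,o)}$ for $o\in[\sigma]$. There are $O(1)$ of them, and they preserve local affinity.

Choose coordinates $t_1,\dots,t_r$ that determine a codeword of $\cA$. Write forms as matrices in the dual basis, so that $b_{t_j}$ is the $j$th diagonal matrix unit. Fix $\theta\in\F$ with $\Tr\theta=1$. For $0\le i<2^r$, let $z_i\in H$ be the diagonal matrix listing the binary digits of $i$, and set
\[
\varphi(z)=\Tr(\theta\det z),\qquad\varphi_i(z)=\varphi(z+z_i).
\]
These functions are locally affine, since a determinant is affine along any direction of rank at most one. Moreover, $\varphi_i(z_j)=1$ exactly when $i$ and $j$ have complementary digits. For $u\in\F_2^n$, put $\Phi_u=\sum_{i\in[n]}u_i\varphi_i$. It takes the value $u_i$ at the complement of $z_i$, and the value $0$ at the identity matrix. Therefore
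\begin{equation}\label{eq:const}
\Phi_u\text{ is constant if and only if }u=0.
\end{equation}

We work with two \emph{registers} $X,Z$, each holding a locally affine function on $H$. The \emph{instructions} are:
\begin{itemize}
\item replace $(X,Z)$ by $(X\circ\pi,Z\circ\pi)$ for an elementary $\pi$;
\item add $(\varphi,0)$, or add $(\varphi,\varphi)$;
\item test that $X$ is constant, or test that $Z$ is constant.
\end{itemize}

Take a closed walk of length $O(|G|)$ from the identity through all vertices of the Cayley graph of $G$, viewed as a word in the generators. For each $t_j=(\eta,o)$, insert the translation by $b_{(1,o)}$ after a prefix with product $\eta$, and mark this letter with $j$. Conjugating that translation by $\eta$ gives the translation by $b_{t_j}$. Hence, if we keep just the marked letters selected by the digits of $i$, and replace the other marked letters by the identity, the word evaluates to the translation by $z_i$. Applying this word, adding $(\varphi,0)$, and applying the word again has the net effect of adding $(\varphi_i,0)$. The same works for $(\varphi_i,\varphi_i)$. All these instruction sequences are specified by one marked word of $O(\log n)$ bits.

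\paragraph{Step 2: a program for $M$.}
A \emph{program} is a directed graph with edges labeled by instructions. An edge may be traversed backwards, with the inverse effect, and a test edge may be traversed only if the test holds. Instructions are injective partial maps. So an edge can be replaced by a path executing a sequence of instructions, without affecting reachability among the original vertices.

Our program has a vertex $[p,i]$ for every state $p$ of $M$ and every $i\in[n]$. Suppose that in state $p$, reading $s$ on cell $i$, the machine writes $s'$ and moves to state $p'$ and cell $i'$. For each such transition we add a fresh path
\[
[p,i]\xrightarrow{\text{test }Z}W\xrightarrow{\text{add }(s\varphi_i,0)}\cdot\xrightarrow{\text{test }X}\cdot\xrightarrow{\text{add }(s'\varphi_i,0)}W'\xrightarrow{\text{test }Z}[p',i'].
\]
At $W$ and $W'$ we attach a loop ``add $(\varphi_j,\varphi_j)$'' for every $j\ne i$. We start at the initial vertex, with $X$ encoding the initial tape via $\Phi$ and $Z=0$.

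Let $\mathcal C$ be the connected component of the initial configuration in the undirected configuration graph of $M$. We claim that, whenever we are at one of the named vertices, $(X,Z)=(\Phi_u,\Phi_v)$ for some $u,v$ satisfying
\begin{itemize}
\item at $[p,i]$: $v=0$ and $(p,i,u)\in\mathcal C$;
\item at $W$: $v_i=0$ and $(p,i,u+v)\in\mathcal C$;
\item at $W'$: $v_i=0$ and $(p',i',u+v)\in\mathcal C$.
\end{itemize}
The loops preserve $v_i$ and $u+v$. By \eqref{eq:const}, a test of $Z$ forces $v=0$. The segment from $W$ to $W'$ can be crossed only when $u=s\mathbf e_i$, where $\mathbf e_i$ is the $i$th unit vector, and it results in $u=s'\mathbf e_i$. It thus performs a legal transition on $u+v$, and crossing it backwards undoes one. This proves the claim.

Conversely, any transition can be simulated: move all cells other than $i$ into $Z$, cross the segment, and move them back. Since $M$ is deterministic, $\mathcal C$ contains the accepting configuration exactly when $x\in L$. So $[p_{\rm acc},1]$ is reachable exactly when $x\in L$, and then it is reached with $X=Z=0$.

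\paragraph{Step 3: finite control.}
Expand all additions into instructions as in Step 1. Program vertices have names of $O(\log n)$ bits. Given $n$ and the marked word as advice, one can decide in space $O(\log n)$ whether a triple $(y_0,y_1,I)$ is an edge from $y_0$ to $y_1$ with instruction $I$.

Let $M'$ be a fixed deterministic machine on a circular tape of $O(\log n)$ cells. The tape has a work track, and read-only tracks holding the advice and a single end marker. For each instruction $I$ and $\nu\in\{0,1\}$, the machine has an \emph{entry state} $(I,\nu)$. Started there, with any head position and work track, it finds the marker, reads two names $y_0,y_1$, and checks whether $(y_0,y_1,I)$ is an edge. If not, it halts in state \textsf{fail}. Otherwise it halts in the \emph{canonical configuration of $y_\nu$}: the head is on the marker, the work track contains only $y_\nu$, and the state is $c^\ttt$ if $y_\nu=[p_{\rm acc},1]$ and $c^\sss$ otherwise.

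Encode the tape, starting from the scanned cell, as $\tau\in\F_2^m$ with $m=O(\log n)$. Let $E=H\times H\times\F_2^m$, where the last factor is equipped with the single subspace $\F_2^m$. Let $\cG$ consist of the functions
\[
g(z,z',z'')=X(z)+Z(z')+\langle\tau,z''\rangle
\]
with $X,Z$ locally affine. Every instruction is an edge label as in Definition~\ref{def:machine}. For example, $X$ is constant exactly when $g$ is invariant under $H\times0\times0$. The same is true of three tape operations: adding a fixed symbol to the scanned cell, testing that this cell is zero, and rotating the tape. Condition (M1) is clear. Condition (M2) follows from Lemma~\ref{lem:sample}(ii) for register tests, and from the balance of nonzero linear functions for tape tests. Whether a test holds depends only on $g$, so walks on configurations lift to walks on triples $(X,Z,\tau)$, and we argue with the latter.

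The control graph contains the states of $M'$. Each transition of $M'$ becomes a path of four edges: add the symbol to be read, test for zero, add the symbol to be written, and rotate. In addition, an edge with instruction $I$ leads from $(I,0)$ to $(I,1)$. The start and goal configurations are the canonical configurations of the initial and accepting program vertices, with the register contents from Step 2.

No move alters the read-only tracks. Say that a configuration \emph{represents} $(y,X,Z)$ if its registers are $X,Z$ and the run of $M'$ from it ends in the canonical configuration of $y$. By determinism, a transition of $M'$ preserves what is represented, in either direction. If one end of an edge between $(I,0)$ and $(I,1)$ represents something, then the tape describes a program edge, and the two ends represent its two endpoints. Hence every reachable configuration with a state of $M'$ represents a reachable situation of the program. Conversely, a program edge is simulated by running $M'$ backwards to the appropriate entry state, crossing, and running forwards. The proposition now follows from Step 2.
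\end{proof}

\subsection{PCRP System for Affine Machines}\label{sec:system}

Fix a large $q$; all $o(1)$ terms below are with respect to $q$. Choose $T$ so that $T-1$ is a power of two in $[2q^2,4q^2)$, and put
\[
k=\lceil q\log(4/3)+5\log q\rceil,\qquad\lambda=2^{-k},\qquad\delta=\frac2{T-1}.
\]
Then $\delta\le q^{-2}$, $2\lambda\le\delta$, and
\begin{equation}\label{eq:param}
2^{k+1}\le4q^5(4/3)^q,\qquad\frac{2^{-k}+\lambda}{\delta^2}\le\frac8q\,(3/4)^q.
\end{equation}
Take the machine of Proposition~\ref{prp:machine}. By lengthening the tape, we may assume $|E|\ge T$.

\subsubsection{Verifier Description}

The \emph{phase graph} is obtained from the control graph by replacing each edge $e$ from $c$ to $c'$ with an undirected path $c,(e,1),\dots,(e,T),c'$. It has constant size and no triangles.

A proof consists of a header and $T$ tables $F_1,\dots,F_T\colon E\to\F_2$. The header has one bit per phase. It is \emph{valid} if it marks one phase or two adjacent phases, and the \emph{current phase} is the first marked one in a fixed order. A bit flip between valid headers moves the current phase along at most one edge. Conversely, one can move between adjacent phases by marking the new one and then unmarking the old one.

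In each phase one table is \emph{idle} and the others are \emph{active}. We also specify a subspace $K$ and decoded tables $\widetilde F_l$.
\begin{itemize}
\item In a state $c$, table $1$ is idle, $K=0$, and $\widetilde F_l=F_l$.
\item In phase $(e,j)$, table $j$ is idle and $K=K_e$. We set $\widetilde F_l=(F_l+\Delta_e)\circ\pi_e^{-1}$ for $l<j$, and $\widetilde F_l=F_l$ for $l>j$.
\end{itemize}

\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Verifier.}
\begin{enumerate}
\item Read the header, and reject if it is invalid.
\item Pick a random chart $\ell\colon\F_2^k\to E$.
\item For each $i\in[q]$, independently pick $w_i\in\F_2^k$, $\kappa_i\in K$, and an active table $l_i$. Obtain $y_i=\widetilde F_{l_i}(\ell(w_i)+\kappa_i)$ with one query.
\item Accept if some affine $\beta\colon\F_2^k\to\F_2$ satisfies $\beta(w_i)=y_i$ for all $i$.
\end{enumerate}
\end{minipage}}\end{center}

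All choices are from sets whose sizes are powers of two, and they take $O(\log|x|)$ random bits. At most $2^{k+1}$ answer strings are accepted. The proof $\pi^\sss$ marks $c^\sss$ and has all tables equal to $g^\sss$; the proof $\pi^\ttt$ is defined likewise.

\subsubsection{Completeness and Soundness}

\begin{lemma}\label{lem:complete}
If $x\in L$, there is a reconfiguration sequence from $\pi^\sss$ to $\pi^\ttt$ of proofs accepted with probability $1$. It consists of moves between adjacent phases and changes to the idle table.
\end{lemma}

\begin{proof}
Let $(c,g)$ and $(c',g')$ be adjacent via $e$, with $g'=g\circ\pi_e+\Delta_e$, and suppose all tables equal $g$. For $j=1,\dots,T$, move to phase $(e,j)$ and rewrite table $j$ to $g'$. Then move to $c'$. In phase $(e,j)$ every active table decodes to $g$, which is $K_e$-invariant and locally affine. So the verifier accepts with $\beta=g\circ\ell$. It also accepts in phases $c$ and $c'$. The reversed sequence traverses $e$ backwards, and we concatenate these sequences along the path given by Proposition~\ref{prp:machine}.
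\end{proof}

\begin{lemma}\label{lem:sound}
If $x\notin L$, every reconfiguration sequence from $\pi^\sss$ to $\pi^\ttt$ contains a proof accepted with probability at most $(4+o(1))(3/4)^q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:amortized}]
The theorem follows from the two lemmas and \eqref{eq:param}. For the corollary, take the verifier with $q_0$ queries and a header of $h$ bits. Read the header once, and repeat the rest independently $t=\lfloor(q-h)/q_0\rfloor$ times. The soundness error is $(5(3/4)^{q_0})^t$, and there are at most $2^h(4q_0^5(4/3)^{q_0})^t$ accepting transcripts. Choose $q_0$ large in terms of $\varepsilon$, and then $q$ large.
\end{proof}

We turn to Lemma~\ref{lem:sound}, starting with two claims. For $\psi\colon\F_2^k\to[-1,1]$ and an affine $\beta$, let $\rho_\beta$ be their correlation, and put
\[
P_\beta(\psi)=\Bigl(\frac{1+\rho_\beta}2\Bigr)^q.
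\]
If an answer $y$ at the point $w$ satisfies $\Ex(-1)^y=\psi(w)$, then $P_\beta(\psi)$ is the probability that $q$ independent answers at random points all agree with $\beta$.

\begin{claim}\label{clm:sum}
If $\gamma\in[1/2,1]$ and $\rho_\beta\le\gamma$ for all $\beta$, then
\[
\sum_\beta P_\beta(\psi)\le\gamma^{-2}\Bigl(\frac{1+\gamma}2\Bigr)^q+o\bigl((3/4)^q\bigr).
\]
In particular, the sum is always at most $1+o(1)$, and it is at most $(4+o(1))(3/4)^q$ if all $\rho_\beta\le1/2+3\delta$.
\end{claim}

\begin{proof}
By \eqref{eq:param}, the terms with $\rho_\beta\le0.1$ contribute at most $2^{k+1}0.55^q\le4q^5(11/15)^q=o((3/4)^q)$. For $q\ge22$, the function $(1+\rho)^q/\rho^2$ increases on $[0.1,1]$. So each other term is at most $\rho_\beta^2\gamma^{-2}((1+\gamma)/2)^q$. By Parseval's identity, the squares of the positive $\rho_\beta$ sum to at most $1$.
\end{proof}

\begin{claim}\label{clm:local}
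Let $\Psi$ be a $[-1,1]$-valued function on a $\lambda$-space that has correlation $\rho$ with a locally affine $g$. For all but an $o((3/4)^q)$ fraction of charts $\ell$, the correlation of $\Psi\circ\ell$ with $\beta_0=g\circ\ell$ is within $\delta$ of $\rho$, and its correlation with each other affine function is at most $1-\rho+\delta$.
\end{claim}

\begin{proof}
The first assertion is Lemma~\ref{lem:sample}(i) for $\Psi\cdot(-1)^g$, together with \eqref{eq:param}. Distinct affine functions agree on at most half of the points. Hence $\rho_\beta+\rho_{\beta_0}\le\Ex|(-1)^\beta+(-1)^{\beta_0}|\le1$ for $\beta\ne\beta_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
We may assume that all headers in the sequence are valid. The current phase then performs a walk, along which we track an \emph{ideal function} $g\in\cG$. Initially $g=g^\sss$. On a step from $(e,T)$ to the head of $e$, replace $g$ by $g\circ\pi_e+\Delta_e$. On the reverse step, apply the inverse map. Other steps leave $g$ unchanged. Let $\rho$ be the correlation of $\widetilde F_l$ with $g$, averaged over the active tables $l$. Initially $\rho=1$.

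Each step changes $\rho$ by at most $\delta$. This is clear for a flip of a table bit. When the phase changes, at least $T-2$ of the $T-1$ active tables stay active. Each of them keeps its correlation, because $F_l$ has the same correlation with $g\circ\pi_e+\Delta_e$ as $(F_l+\Delta_e)\circ\pi_e^{-1}$ has with $g$.

If $g$ were $K$-invariant at all times, the walk would lead from $(c^\sss,g^\sss)$ to a configuration with state $c^\ttt$, contrary to Proposition~\ref{prp:machine}. So there is a first time at which $\rho\le1/2$ or $g$ is not $K$-invariant. At that time $\rho>1/2-\delta$. Put
\[
\Psi(z)=\Ex_{l,\kappa}(-1)^{\widetilde F_l(z+\kappa)}.
\]
Given the chart $\ell$, the verifier accepts with probability at most $\sum_\beta P_\beta(\Psi\circ\ell)$. By Claim~\ref{clm:sum}, it suffices to show that, outside an $o((3/4)^q)$ fraction of charts, all correlations $\rho_\beta$ of $\Psi\circ\ell$ are at most $1/2+3\delta$.

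\emph{Case 1: $g$ is $K$-invariant.} Then $\Psi$ has correlation $\rho\in(1/2-\delta,1/2]$ with $g$, and Claim~\ref{clm:local} gives the bound.

\emph{Case 2: $g$ is not $K$-invariant.} The function $h(z)=\Ex_{l,\kappa}(-1)^{(\widetilde F_l+g)(z+\kappa)}$ has mean $\rho$. Any three signs satisfy $s_1s_2+s_1s_3\le1+s_2s_3$. Apply this with $s_1=(-1)^{\widetilde F_l(z+\kappa)}$, $s_2=(-1)^{g(z+\kappa)}$, and $s_3$ the sign of $\Psi(z)$. Averaging and using (M2), we obtain
\[
h(z)+|\Psi(z)|\le1+2\lambda\qquad\text{for all }z.
\]
By Lemma~\ref{lem:sample}(i), all but an $o((3/4)^q)$ fraction of charts have $\Ex_wh(\ell(w))\ge\rho-\delta$. For these charts,
\[
\rho_\beta\le\Ex_w|\Psi(\ell(w))|\le1+2\lambda-\rho+\delta\le1/2+3\delta.\qedhere
\]
\end{proof}

\subsection{Extension to Nonadaptive Verifiers}

We now make the positions of the queries independent of the header. Each table will be indexed by a tuple of points, one for every state or edge, and the honest prover answers according to the relevant point.

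\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Keep the parameters of Section~\ref{sec:system}. It suffices to achieve soundness error $5(3/4)^q$ with $5q$ nonadaptive queries besides a header at fixed positions. Repetition as in Corollary~\ref{cor:amortized} then finishes the proof.

An \emph{incidence} is a pair $(e,0)$ or $(e,1)$, attached to the tail or the head of $e$, respectively. By replacing each state with a path of identity edges, we may assume that every state has at most three incidences. Add dummy incidences so that it has exactly three, and number them.

The phases are now the states, the edges and the non-dummy incidences. Each incidence is adjacent to its state and its edge, and the header is encoded as before. There are two tables: $A$ is indexed by tuples $(\omega_c)$ of points of $E$, one per state, and $B$ by tuples $(\omega_e)$, one per edge. Table $A$ is active in state phases, $B$ in edge phases, and both in incidence phases.

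\emph{Verifier.} Draw an independent chart $\ell_\iota$ for every incidence $\iota$. Make $q$ queries of each of the following five types, each with fresh $w\in\F_2^k$ and fresh $\kappa_e\in K_e$.
\begin{itemize}
\item Type $A_j$, for $j\in[3]$: query $A$ at $\omega_c=\ell_\iota(w)$, where $\iota$ is the $j$th incidence of $c$.
\item Type $B_0$: query $B$ at $\omega_e=\ell_{(e,0)}(w)+\kappa_e$.
\item Type $B_1$: query $B$ at $\omega_e=\pi_e(\ell_{(e,1)}(w))+\kappa_e$.
\end{itemize}
Reject invalid headers. In a state phase, check that the $A_1$ answers fit an affine function of $w$. In an edge phase, do so for the $B_0$ answers. In phase $(e,\nu)$, if this is the $j$th incidence of its state, check that the $A_j$ and $B_\nu$ answers fit a common affine function. When $\nu=1$, first add $\Delta_e(\ell_{(e,1)}(w))$ to each $B_1$ answer.

\emph{Completeness.} In configuration $(c,g)$, the honest table is $A(\omega)=g(\omega_c)$. The start and goal proofs have this form, with $B=0$. To traverse $e$ from $(c,g)$ to $(c',g')$, rewrite the idle table $B$ to $g(\omega_e)$ and move through $(e,0)$ to $e$. Then rewrite the idle table $A$ to $g'(\omega_{c'})$ and move through $(e,1)$ to $c'$. Every check passes, since $g$ is $K_e$-invariant and $g'=g\circ\pi_e+\Delta_e$. The procedure is reversible, and at the end we reset $B$ to $0$.

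\emph{Soundness.} Assume that all headers are valid. As before, the walk on phases determines ideal functions: $g_c$ for the current state $c$, and $g_e$ at the tail of the current edge $e$. For the active tables, define
\[
\rho_A=\Ex_\omega(-1)^{A(\omega)+g_c(\omega_c)},\qquad
\rho_B=\Ex_{\omega,\kappa}(-1)^{B(\omega+\kappa)+g_e(\omega_e)}.
\]
If $g_e$ is not $K_e$-invariant, then $\rho_B\le2\lambda$ by (M2). So for $x\notin L$ there is a first time at which an active table has correlation at most $1/2$. At that time some active table has correlation above $1/2-\delta$, because a bit flip changes a correlation by at most $\delta$ and adjacent phases share an active table.

Within one query type, the charts used are independent, so they form a random chart of a product $\lambda$-space. The expected sign of the (corrected) answer is a fixed function on this product, evaluated at the point of the chart. Its correlation with the ideal function of the relevant state, applied to the relevant coordinate, is $\rho_A$ or $\rho_B$. For $B_1$ this uses that each $\pi_e$ is a bijection. Thus Claim~\ref{clm:local} applies to each type that is checked.

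If only one table is active, we conclude as in Case 1 above. In an incidence phase $\iota$ with state $c$, both types have the same $\beta_0=g_c\circ\ell_\iota$. Given the charts, the acceptance probability is at most $\sum_\beta P_\beta(\psi_A)P_\beta(\psi_B)$, where $\psi_A,\psi_B$ are the expected signs as functions of $w$. Discard an $o((3/4)^q)$ fraction of charts. The table of correlation at most $1/2$ then has $P_{\beta_0}\le(3/4+\delta)^q$. The table of correlation above $1/2-\delta$ has $P_\beta\le(3/4+\delta)^q$ for all $\beta\ne\beta_0$. By Claim~\ref{clm:sum}, the sum is at most $(2+o(1))(3/4+\delta)^q$. The overall acceptance probability is therefore less than $5(3/4)^q$.
\end{proof}

\subsection{Impossibility of Smaller Soundness Error}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a proof \emph{perfect} if it is accepted with probability $1$. Two perfect proofs are \emph{linked} if their differing bits can be flipped in some order with the acceptance probability staying at least $s$. We show below that every family of pairwise unlinked perfect proofs has size $O(1)$.

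This suffices. If $x\in L$, completeness gives a chain of linked proofs from $\pi^\sss$ to $\pi^\ttt$. In a shortest chain, the odd-numbered members are pairwise unlinked, so its length is $O(1)$. It yields a reconfiguration sequence of polynomial length in which every proof is accepted with probability at least $s$. No such sequence exists if $x\notin L$, and acceptance probabilities can be computed in polynomial time. Hence $L\in\NP$.

(a) Put $\varepsilon=((3/4)^q-s)/2$ and $\eta=\varepsilon^2/(3q)$. For a given header, call a position \emph{heavy} if it is queried with probability more than $\eta$. There are at most $q/\eta$ heavy positions. Classify proofs by their header and their values at the heavy positions. There are $O(1)$ classes, so it is enough to find a linked pair among any $m>1/\varepsilon$ perfect proofs in one class.

Let $d_R(u,v)$ count the positions queried on random string $R$ at which the proofs $u,v$ differ. If these positions form the set $I$, then
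\[
2^{-d_R(u,v)}=\prod_{i\in I}\frac{3+(-1)^{u_i+v_i}}4
=4^{-|I|}\sum_{J\subseteq I}3^{|I|-|J|}(-1)^{\sum_{i\in J}u_i}(-1)^{\sum_{i\in J}v_i}.
\]
For independent random $u,v$ among the $m$ proofs, every term has nonnegative expectation. The term $J=\emptyset$ contributes at least $(3/4)^q$. Discarding the pairs $u=v$, we find $u\ne v$ with
\[
\mu:=\Ex_R2^{-d_R(u,v)}\ge(3/4)^q-1/m\ge s+\varepsilon.
\]
Split the positions where $u$ and $v$ differ into $S_1,S_2$ by independent fair coins. Let $Y_j$ be the fraction of random strings that query nothing in $S_j$. Then $\Ex Y_j=\mu$. No differing position is heavy, so two independent random strings share one with probability at most $q\eta$. Hence $\operatorname{Var}Y_j\le q\eta=\varepsilon^2/3$, and by Chebyshev's inequality some split has $Y_1,Y_2\ge s$.

Flip $S_1$ first and $S_2$ second. During the first stage, a $Y_1$ fraction of the random strings see their view of $u$. During the second, a $Y_2$ fraction see their view of $v$. So $u$ and $v$ are linked.

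(b) Take $m$ perfect proofs, with $1/m\le1/a-s$. For each random string, two independently chosen ones produce the same transcript with probability at least $1/a$. So some distinct pair produces the same transcript on at least a $1/a-1/m\ge s$ fraction of the random strings. Flipping the differing bits never affects these transcripts, and the pair is linked.
\end{proof}

\section{$\PSPACE$-hardness of Approximation for Clique Reconfiguration}

An instance of \textsc{Maxmin Clique Reconfiguration} is a graph on $N$ vertices with two cliques. One must be transformed into the other through cliques, by adding or removing one vertex at a time. The \emph{value} of the instance is the maximum, over such sequences, of the size of the smallest clique. Approximation within a factor $\alpha$ refers to distinguishing value at least $v$ from value less than $v/\alpha$, for a given $v$.

\paragraph{Reduction.}
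Take the verifier of Section~\ref{sec:system}, with $s=5(3/4)^q$ and $a=2^{k+1}$. Let $R=2^m$ be its number of random strings; by padding, $m$ is large. Let $\cT$ be a multiset of $m$-tuples of random strings, and $\Gamma$ a number, such that
\begin{equation}\label{eq:hit}
\text{every set of fewer than $sR$ random strings contains at most $\Gamma$ tuples of $\cT$.}
\end{equation}

The vertices of the graph are triples $(\theta,p,\alpha)$. Here $\theta\in\cT$, $p$ is a phase, and $\alpha$ is an assignment to the table bits read by the $m$ runs of $\theta$ in phase $p$ that makes all these runs accept. Thus $N\le O(|\cT|a^m)$. Two vertices are adjacent if they belong to different members of $\cT$, their phases are equal or adjacent, and their assignments agree wherever both are defined.

A phase $p$ and tables $F$ that are accepted with probability $1$ determine a clique $C(p,F)$ with one vertex for each $\theta$. The two given cliques are those of $\pi^\sss$ and $\pi^\ttt$.

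\begin{lemma}\label{lem:cc}
If $x\in L$, the value is at least $|\cT|-1$.
\end{lemma}

\begin{proof}
Follow the sequence of Lemma~\ref{lem:complete}. Changing the idle table does not change $C(p,F)$. When the phase moves from $p$ to $p'$, go from $C(p,F)$ to $C(p',F)$ by removing and then adding one vertex for each $\theta$ in turn.
\end{proof}

\begin{lemma}\label{lem:cs}
If $x\notin L$, the value is at most $2\Gamma$.
\end{lemma}

\begin{proof}
Suppose that all cliques in a sequence $C_1,C_2,\dots$ have more than $2\Gamma$ vertices. The phase graph has no triangles, so each $C_t$ involves at most two phases. Choose a phase $p_t$ shared by more than $\Gamma$ of its vertices. Say that $F$ \emph{extends} $C_t$ if it agrees with all assignments in $C_t$. In that case \eqref{eq:hit} shows that $F$ is accepted in phase $p_t$ with probability at least $s$.

Starting from $\pi^\sss$, we maintain the phase $p_t$ and tables extending $C_t$. If $C_{t+1}$ adds a vertex, first flip the table bits that disagree with it. These bits are not assigned in $C_t$, so the tables continue to extend $C_t$. Whether a vertex was added or removed, the tables now extend both $C_t$ and $C_{t+1}$. The phases $p_t,p_{t+1}$ both occur in the larger clique, so they are equal or adjacent, and we move the header to $p_{t+1}$. After the last clique, flip the remaining bits to reach $\pi^\ttt$; they are not assigned in that clique. Every proof along the way is accepted with probability at least $s$, contradicting soundness.
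\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
As $q$ grows, $a\le s^{-1-o(1)}$ and $R=s^{-o(1)m}$. For fixed $q$, both constructions below have polynomial size.

\emph{Randomized reduction.} Let $\cT$ consist of $\lfloor s^{-m}\rfloor$ independent random tuples, and put $\Gamma=R$. A fixed set of density below $s$ contains $R$ or more tuples with probability at most $\binom{|\cT|}{R}s^{mR}\le1/R!$. So \eqref{eq:hit} fails with probability at most $2^R/R!<1/3$. We have $N\le s^{-(2+o(1))m}$, while Lemmas~\ref{lem:cc} and~\ref{lem:cs} give a gap of $s^{-(1-o(1))m}$. For large $q$, this exceeds $N^{1/2-\varepsilon}$.

\emph{Deterministic reduction.} Let $d=\lceil s^{-2}\rceil$. By \cite{Alo}, for large even $R$ one can construct in polynomial time a $d$-regular graph on $R$ vertices whose nontrivial eigenvalues are at most $\lambda'=3\sqrt d$ in absolute value. Let $\cT$ consist of its $Rd^{m-1}$ walks with $m$ vertices. By \cite{AFWZ}, a set of density $\mu$ contains at most a $(\mu+2\lambda'/d)^m$ fraction of these walks. Thus \eqref{eq:hit} holds with $\Gamma=(7s)^m|\cT|$. Now $N\le s^{-(3+o(1))m}$ and the gap is again $s^{-(1-o(1))m}$, which exceeds $N^{1/3-\varepsilon}$ for large $q$.

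\emph{Membership in $\NP$.} Suppose the value is at least $v\ge1$, where $v$ is an integer. Call two cliques of size at least $v$ \emph{linked} if they share at least $v^2/(2N)$ vertices. Consecutive cliques in an optimal sequence are linked. Given any $M=\lceil2N/v\rceil$ such cliques, choose a $v$-subset $S_i$ of each. By the Cauchy--Schwarz inequality, $\sum_{i,j}|S_i\cap S_j|\ge(Mv)^2/N$. So some $i\ne j$ satisfy
\[
|S_i\cap S_j|\ge\frac{v^2}N-\frac vM\ge\frac{v^2}{2N}.
\]
A shortest chain of linked cliques between the two given ones therefore has at most $2M$ members. Realize each link by passing through the intersection. This gives a sequence of polynomial length in which every clique has size at least $\max\{1,v^2/(2N)\}\ge v/\sqrt{2N}$. It is the required $\NP$ witness.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alo} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica} 41, 2021.
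\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson, D.~Zuckerman. Derandomized graph products. \emph{Comput. Complexity} 5, 1995.
\bibitem{BGS} M.~Bellare, O.~Goldreich, M.~Sudan. Free bits, PCPs, and nonapproximability---towards tight results. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{CPT} M.~Chara, R.~Podest\'a, R.~Toledano. Block-transitive algebraic geometry codes attaining the Tsfasman--Vladut--Zink bound. arXiv:1710.02395.
\bibitem{Elk} N.~Elkies, E.~Howe, A.~Kresch, B.~Poonen, J.~Wetherell, M.~Zieve. Curves of every genus with many points, II: Asymptotically good families. arXiv:math/0208060.
\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43, 1996.
\bibitem{GKMP} P.~Gopalan, P.~Kolaitis, E.~Maneva, C.~Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.} 38, 2009.
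\bibitem{GMWZ} T.~Gur, D.~Minzer, G.~Weissenberg, K.~Z.~Zheng. 3-query RLDCs are strictly stronger than 3-query LDCs. arXiv:2512.12960.
\bibitem{GKMRW} V.~Guruswami, Karthik C.~S., P.~Manurangsi, X.~Ren, K.~Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
\bibitem{GRW} V.~Guruswami, X.~Ren, K.~Wu. PCPP-based reconfiguration inapproximability: query complexity vs.\ soundness gap trade-offs. arXiv:2507.01192.
\bibitem{Has} J.~H\aa stad. Clique is hard to approximate within $n^{1-\varepsilon}$. \emph{Acta Math.} 182, 1999.
\bibitem{HO24} S.~Hirahara, N.~Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. STOC 2024; arXiv:2401.00474.
\bibitem{HO26} S.~Hirahara, N.~Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099.
\bibitem{HOST} H.~P.~Hoang, N.~Ohsaka, R.~Saito, Y.~Tamura. On (in)approximability of MaxMin independent set reconfiguration. arXiv:2604.26714.
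\bibitem{Ito} T.~Ito, E.~Demaine, N.~Harvey, C.~Papadimitriou, M.~Sideri, R.~Uehara, Y.~Uno. On the complexity of reconfiguration problems. \emph{Theor. Comput. Sci.} 412, 2011.
\bibitem{LP} H.~Lewis, C.~Papadimitriou. Symmetric space-bounded computation. \emph{Theor. Comput. Sci.} 19, 1982.
\bibitem{LM} W.-C.~Li, H.~Maharaj. Coverings of curves with asymptotically many rational points. arXiv:math/9908152.
\bibitem{Mao} S.~Mao. Abelian Cayley high-dimensional expanders with polylogarithmic degree. arXiv:2609.08937.
\bibitem{Ohs23} N.~Ohsaka. Gap preserving reductions between reconfiguration problems. STACS 2023.
\bibitem{ST} A.~Samorodnitsky, L.~Trevisan. A PCP characterization of NP with optimal amortized query complexity. STOC 2000.
\bibitem{Sch} R.~Schoof. Algebraic curves over $\F_2$ with many rational points. \emph{J. Number Theory} 41, 1992.
\bibitem{SS} M.~Sipser, D.~Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory} 42, 1996.
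\bibitem{Sti06} H.~Stichtenoth. Transitive and self-dual codes attaining the Tsfasman--Vl\u adu\c t--Zink bound. \emph{IEEE Trans. Inf. Theory} 52, 2006.
\bibitem{Sti09} H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.
\bibitem{Zuc96} D.~Zuckerman. On unapproximable versions of NP-complete problems. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{Zuc07} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory Comput.} 3, 2007.
\end{thebibliography}

\end{document}
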